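# A Decidability Dichotomy for Quantitative Separation Logic with Recursive Predicates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Invariants of probabilistic pointer programs usually take infinitely many values, such as $p^n$ on a tree with $n$ cells. The known decision procedures for quantitative separation logic (QSL) need formulae with finitely many values. We study a guarded QSL over user-defined recursive probabilistic predicates on lists and trees, with negation and nested magic wands. We determine exactly for which systems of predicates entailment is decidable: their matrices must decay at a single rate and satisfy a commutation condition. The criterion is itself decidable. Every system that violates it encodes Hilbert's tenth problem. For every system that meets it, we decide the verification conditions of programs with loops and allocation.

## 1 Introduction

*Separation logic* (SL) owes much of its automation to decision procedures for entailments between recursive predicates. These began with lists [3] and now cover large classes of user-defined data structures [4,5].

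*Quantitative separation logic* (QSL) [1] replaces truth values by numbers in order to verify randomized programs that use such structures. Batz et al. [2] gave the first decision procedures for it. Their formulae take only finitely many values, so a quantitative entailment splits into one classical entailment per value. They obtain decidability of upper bounds for programs without loops and allocation, and leave richer classes of QSL to future work.

*Recursive quantitative predicates* are out of reach of that method, although they motivated the logic. The faulty garbage collector of [1] deletes a tree of size $n$ with probability at least $(1-p)^n$. The lossy list reversal of [1] keeps half of its input on average. Neither specification has finitely many values, and threshold problems for probabilistic automata suggest that such predicates can make entailment undecidable.

This paper locates the boundary. We take an arbitrary system of predicates defined by probabilistic recursion over lists or trees, and ask whether QSL over that system is decidable. The answer is an effective algebraic criterion and relies on no conjecture.

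**Contributions.**

- We prove that guarded entailment over a system is decidable if and only if the system is *single-rate*, and that this property is decidable (Theorem 1).
- We show that the values of a single-rate system are definable in the real field with the powers of one rational number (Theorem 2). The matrices may be singular and the recursion may branch.
- We show that every other system encodes Diophantine equations (Theorems 4 and 5).
- We decide verification conditions of programs with loops and allocation. The same reduction handles linear expected sizes (Theorems 6 and 7).

**Outline.** Section 2 defines the logic, and Section 3 shows how its entailments arise in verification. Section 4 states the dichotomy and gives the decision procedure. Section 5 treats undecidability and Section 6 the applications. Sections 7 and 8 cover related work and open questions. The longer proofs are in the appendices.

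## 2 Quantitative Separation Logic with Recursive Predicates

### 2.1 Program States

Fix a finite set $\Sigma$ of *tags*, a number $k\ge1$ of pointer fields, and a countably infinite set of locations. A *value* is a location or $\mathsf{nil}$. A state $(s,h)$ consists of a stack $s$, mapping variables to values, and a heap $h$, mapping finitely many locations to records $(a,v_1,\dots,v_k)$ of a tag and $k$ values. In formulae, $\mathsf{nil}$ may stand in place of a free variable.

*Trees* are the terms $t::=\mathsf{nil}\mid a(t_1,\dots,t_k)$. For $k=1$ they are lists with finite data. The size $|t|$ counts tagged nodes. A *context* $c$ is a tree in which one leaf is a hole $\square$. We write $c(t)$ and $cc'$ for filling the hole.

A heap is a *tree of shape $t$ at $v$* if its cells correspond bijectively to the tagged nodes of $t$, respecting tags and children, and the root is $v$. A *segment of shape $c$ from $v$ to $v'$* is defined in the same way, where the hole stands for a location $v'$ outside the heap's domain.

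### 2.2 Recursive Predicates

**Definition 1.** A *system* $\mathcal P$ consists of predicates $P_1,\dots,P_d$, rationals $b_i\in[0,1]$, and rationals $p(i,a,\bar j)\ge0$ for $a\in\Sigma$ and $\bar j\in\{1,\dots,d\}^k$, with $\sum_{\bar j}p(i,a,\bar j)\le1$. The *value* $\operatorname{val}(t)\in[0,1]^d$ of a tree is given by
$$\operatorname{val}(\mathsf{nil})_i=b_i,\qquad \operatorname{val}(a(t_1,\dots,t_k))_i=\sum_{\bar j}p(i,a,\bar j)\prod_{m=1}^k\operatorname{val}(t_m)_{j_m}.\qquad\triangle$$

The atom $P_i(x)$ evaluates to $\operatorname{val}(t)_i$ if the heap is a tree of shape $t$ at $s(x)$, and to $0$ otherwise. This is the meaning of the QSL recursion that unfolds $P_i$ at a cell $x\mapsto(a,\bar y)$ into $\sum_{\bar j}p(i,a,\bar j)\cdot P_{j_1}(y_1)\star\dots\star P_{j_k}(y_k)$. For a fixed tree $t$, the atom $P_i^t(x,y)$ evaluates to $\operatorname{val}(c(t))_i$ if the heap is a segment of shape $c$ from $s(x)$ to $s(y)$, and to $0$ otherwise.

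Let $\mathbb V\subseteq\mathbb Q^d$ be the span of all values. Each context $c$ induces a linear map $M_c$ on $\mathbb V$ with $\operatorname{val}(c(t))=M_c\operatorname{val}(t)$. This map is the restriction of a substochastic matrix. We write
$$X=\{\operatorname{val}(t)\mid t\text{ a tree}\},\qquad S=\{M_c\mid c\text{ a context}\}.$$
Since $M_{cc'}=M_cM_{c'}$, the set $S$ is a monoid.

### 2.3 Guarded Formulae

The *Boolean atoms* are $[\mathsf{emp}]$, $[x\mapsto(a,\bar y)]$, $[L(x)]$ and $[L(x,y)]$. Here $L$ is any regular set of trees or contexts, given by a finite automaton. The last two atoms state that the heap is a tree or a segment with shape in $L$.

**Definition 2.** Let $\psi$ range over Boolean atoms, $A$ over Boolean atoms and the atoms of $\mathcal P$, $\pi$ over equalities of variables, and $q$ over rational probabilities. *Guarded* formulae $f$ and *tight* formulae $g$ are given by
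$$\begin{aligned}
f::={}&A\mid1\mid[\pi]\cdot f+[\neg\pi]\cdot f\mid q\cdot f+(1-q)\cdot f\mid f\cdot f\mid1-f\mid\max(f,f)\mid\min(f,f)\\
&\mid g\star f\mid\psi\mathbin{-\!\!\star}f\mid\sup\bar y\colon[x\mapsto(a,\bar y)]\star f\mid\inf y\colon[y\mapsto(a,\bar z)]\mathbin{-\!\!\star}f,\\
g::={}&A\mid[\pi]\cdot g+[\neg\pi]\cdot g\mid q\cdot g+(1-q)\cdot g\mid g\cdot f\mid\max(g,g)\\
&\mid g\star g\mid\sup\bar y\colon[x\mapsto(a,\bar y)]\star g.
\end{aligned}$$
Bound variables are pairwise distinct and differ from $x$ and $\bar z$. $\triangle$

The semantics is the standard one [1,2]. The formula $g\star f$ maximizes the product of its operands over all splittings of the heap. The wand $\psi\mathbin{-\!\!\star}f$ is the infimum of $f$ over all extensions of the heap by a disjoint model of $\psi$, where $\inf\emptyset=1$. Quantifiers range over values, and the other connectives act pointwise. Rational constants and $[\pi]$ are expressible.

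Tight formulae play the role of symbolic heaps. A *guarded entailment* $g\models f$ has $g$ tight and $f$ guarded. It holds if $g\le f$ in every state.

## 3 Entailments in Probabilistic Program Verification

### 3.1 Weakest Liberal Preexpectations

We use the language hpGCL of [1,2] with tagged records and without arithmetic. It has variable assignments, sequencing, probabilistic choice $\{C_1\}\,[q]\,\{C_2\}$, conditionals and loops with (dis)equality guards, and the statements in Table 1. There, $\mathsf{at}(x,f_a)$ abbreviates $\max_{a\in\Sigma}\sup\bar y\colon[x\mapsto(a,\bar y)]\star f_a$.

*Table 1. Rules for heap statements. The variables $y,\bar y$ are fresh.*

| $C$ | $\mathsf{wlp}[\![C]\!](f)$ |
|---|---|
| $x:=\mathtt{new}(a,\bar z)$ | $\inf y\colon[y\mapsto(a,\bar z)]\mathbin{-\!\!\star}f[x:=y]$ |
| $\mathtt{free}(x)$ | $\mathsf{at}(x,f)$ |
| $z:=x.i$ | $\mathsf{at}(x,[x\mapsto(a,\bar y)]\mathbin{-\!\!\star}f[z:=y_i])$ |
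| $x.i:=z$ | $\mathsf{at}(x,[x\mapsto(a,\bar y[i:=z])]\mathbin{-\!\!\star}f)$ |
| $x.\mathsf{tag}:=a'$ | $\mathsf{at}(x,[x\mapsto(a',\bar y)]\mathbin{-\!\!\star}f)$ |
| $\mathtt{case}\ x.\mathsf{tag}\ \mathtt{of}\ (C_a)_a$ | $\mathsf{at}(x,[x\mapsto(a,\bar y)]\mathbin{-\!\!\star}\mathsf{wlp}[\![C_a]\!](f))$ |

**Lemma 1.** *If $C$ is loop-free and $f$ is guarded, then $\mathsf{wlp}[\![C]\!](f)$ is guarded.*

*Proof.* By induction on $C$. Table 1 stays within Definition 2. The remaining statements produce substitutions, compositions, convex combinations and Boolean choices. ∎

For a loop with guard $B$ and body $C$, a formula $I$ is a lower bound on the weakest liberal preexpectation of $f$ whenever
$$I\models[\neg B]\cdot f+[B]\cdot\mathsf{wlp}[\![C]\!](I).\tag{1}$$

### 3.2 Faulty List Disposal

The following program frees a list but gives up at each cell with probability $1-p$:
$$\mathtt{while}\,(x\ne\mathsf{nil})\ \{\ \{y:=x.1;\ \mathtt{free}(x);\ x:=y\}\ [p]\ \{x:=\mathsf{nil}\}\ \}.$$
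Let $P$ be the predicate with value $p^{|t|}$. Then $I=P(x)$ satisfies (1) for $f=[\mathsf{emp}]$. For $0<p<1$, every finite-valued lower bound is $0$ on all sufficiently long lists. So even this small program needs an invariant outside the logic of [2].

## 4 Quantitative Entailment Checking

### 4.1 Idea and Key Observations

Let $\mathcal R_\lambda=(\mathbb R,+,\cdot,<,\lambda^{\mathbb Z})$. We use the following result of van den Dries [6]; see [7,8] for arbitrary bases.

**Fact 1.** *For rational $\lambda\in(0,1)$, the first-order theory of $\mathcal R_\lambda$ is decidable, uniformly in $\lambda$. Every definable subset of $\mathbb R$ is the union of an open set and finitely many discrete sets.*

*Observation 1.* A guarded formula sees a heap through a bounded graph whose parts are labelled by elements of $X$ and $S$. Entailment is therefore a first-order statement about $X$ and $S$ over the reals.

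*Observation 2.* Either $X$ and $S$ are definable in some $\mathcal R_\lambda$, or $S$ can be used to approximate every real number. The next definition separates the two cases.

**Definition 3.** A system is *single-rate* if there are a rational $\lambda\in(0,1)$ and an integer $N\ge1$ such that:

- **(R1)** For every $M\in S$, the matrix $M^N$ is diagonalizable with eigenvalues in $\{0\}\cup\lambda^{\mathbb Z}$.
- **(R2)** If $M,M'\in S$ both map a subspace $W\subseteq\mathbb V$ onto itself, then $M^N$ and $M'^N$ commute on $W$. $\triangle$

**Example 1.** Let $0<p<1$ be rational. In the second and fourth rows, each cell is corrupted independently with probability $p$.

| Quantity | Matrices of one list cell | Single-rate? |
|---|---|---|
| $p^{\lvert t\rvert}$, also on trees | $(p)$ | yes |
| probability of an even number of corruptions | $\left(\begin{smallmatrix}1-p&p\\p&1-p\end{smallmatrix}\right)$ | yes |
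| $2^{-\lvert t\rvert}$ together with $3^{-\lvert t\rvert}$ | $\operatorname{diag}(1/2,1/3)$ | no, by (R1) |
| probability of exactly one corruption | $\left(\begin{smallmatrix}1-p&0\\p&1-p\end{smallmatrix}\right)$ | no, by (R1) |
| probability that a traversal, stopping at each cell on a fair coin, stops at tag $1$ | $\left(\begin{smallmatrix}1/2&a/2\\0&1\end{smallmatrix}\right)$, $a\in\{0,1\}$ | no, by (R2) |

The last row shows that eigenvalues alone do not decide the matter. $\triangle$

**Theorem 1 (Dichotomy).** *For every system $\mathcal P$, the following are equivalent.*

1. *Guarded entailment over $\mathcal P$ is decidable.*
2. *$\mathcal P$ is single-rate.*
3. *$S$ is definable in $\mathcal R_\lambda$ for some rational $\lambda\in(0,1)$.*

*It is decidable whether a given system has these properties, and one algorithm decides guarded entailment for all systems that do.*

We assemble the proof at the end of Section 5.

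### 4.2 Defining the Sets of Values

An *algebra* is a finite-dimensional rational vector space with a vector for $\mathsf{nil}$ and a $k$-linear operation for each tag. The sets $X$ and $S$ and Definition 3 make sense for every algebra. An *elementary context* has its hole directly below the root. Let $B(Y)$ be the set of matrices of elementary contexts whose side trees are replaced by vectors from $Y$. Then $S=B(X)^*$.

**Theorem 2.** *If an algebra is single-rate with rate $\lambda$, then $X$ and $S$ are definable without parameters in $\mathcal R_\lambda$.*

*Proof.* Long products of constant rank can be evaluated by a finite automaton over a virtually abelian group. This implies that Kleene star preserves definability, and that every value is attained by a tree with bounded nesting of branches. Appendix A gives the details. ∎

We use two auxiliary algebras. The *size algebra* $\mathbb Q$ has $\operatorname{val}(t)=\lambda^{|t|}$. A deterministic bottom-up tree automaton with state set $Q$ gives an algebra $\mathbb Q^Q$, in which $\operatorname{val}(t)$ is the unit vector of the state reached on $t$.

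**Lemma 2.** *There is a procedure that, given $\mathcal P$ and an automaton, searches for $\lambda$ and for $\mathcal R_\lambda$-definitions of $X$ and $S$ in the direct sum of $\mathcal P$, the automaton and the size algebra. Its output is always correct. It terminates if $\mathcal P$ is single-rate.*

*Proof.* Consider the equations
$$X=\{\operatorname{val}(\mathsf{nil})\}\cup\bigcup_a a(X,\dots,X),\qquad S=\{\mathrm{Id}\}\cup B(X)\,S.$$
Among sets whose size coordinates lie in $\lambda^{\mathbb N}$, they have exactly one solution, by induction on the exponent. Enumerate $\lambda$ and pairs of formulae, and test these conditions using Fact 1.

For termination, it suffices by Theorem 2 that the direct sum is single-rate. The matrices of the automaton have idempotent $|Q|!$-th powers, so they satisfy (R1) and (R2). Both conditions survive replacing $N$ by a multiple. Both pass to direct sums: if a block-diagonal matrix maps $W$ onto itself, then it maps each projection of $W$ onto itself. ∎

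### 4.3 Reducing Entailment to Real Arithmetic

Given an entailment, take one automaton for all its regular languages, treating $\square$ as a leaf symbol. Form the direct sum of Lemma 2.

**Theorem 3.** *From a guarded entailment one can compute a first-order sentence over the real field, with predicates for $X$ and $S$, that is true exactly when the entailment holds.*

*Proof.* We cut the heap into boundedly many cells, trees and segments, and proceed by induction on the formula. See Appendix B. ∎

## 5 Undecidability

All violations of Definition 3 lead to one obstruction. For a set $F$ of contexts, let $F^+$ be the set of its nonempty products.

**Definition 4.** A *dense code* consists of finite nonempty sets $F_1,\dots,F_m$ of contexts, subspaces $W_1,\dots,W_m\subseteq\mathbb V$, and a real-valued function $\nu$ of $m$ matrices that is semialgebraic over $\mathbb Q$. We require:

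- $M_cW_i=W_i$ and $|\det(M_c|_{W_i})|<1$ for all $c\in F_i$.
- Every open subinterval of $(0,1)$ contains a number $\nu(u)=\nu(M_{c_1},\dots,M_{c_m})$ for some *codeword* $u=(c_1,\dots,c_m)\in F_1^+\times\dots\times F_m^+$. $\triangle$

**Theorem 4.** *Every system that is not single-rate has a dense code. Moreover, the set of such systems is recursively enumerable.*

*Proof.* By a case analysis on the way Definition 3 fails. See Appendix C.1. ∎

**Theorem 5.** *If $\mathcal P$ has a dense code, then guarded entailment over $\mathcal P$ is undecidable.*

*Proof.* Magic wands quantify over codewords, and determinants bound these quantifiers. Adapting an argument of Hieronymi [9], we then express approximate integers. See Appendix C.2. ∎

*Proof of Theorem 1.* Lemma 2, Theorem 3 and Fact 1 give (2)⇒(1), with one algorithm for all systems. Theorems 4 and 5 give (1)⇒(2). Theorem 2 gives (2)⇒(3).

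Suppose (3) holds and (2) fails. For a dense code, the set $\nu(S^m)$ is countable, definable and somewhere dense. This contradicts Fact 1, since a finite union of discrete sets is nowhere dense.

To decide (2), run the enumeration of Theorem 4 in parallel with the search of Lemma 2 for a trivial automaton. The first succeeds exactly when (2) fails. The second succeeds if (2) holds, and its success implies (3), hence (2). ∎

## 6 Application: Decidable Verification of Loops

Annotate each loop of a program with an invariant. The *verification conditions* for a lower bound $g$ and a postexpectation $f$ are obtained by computing $\mathsf{wlp}$ backwards and replacing each loop by its invariant. They consist of one instance of (1) per loop and one entailment with left-hand side $g$.

**Theorem 6.** *Let $\mathcal P$ be single-rate, $g$ tight, and $f,f'$ guarded. The verification conditions of every program with tight invariants are decidable. For loop-free $C$, both $g\models\mathsf{wlp}[\![C]\!](f)$ and $g\cdot\mathsf{wlp}[\![C]\!](f)\models f'$ are decidable.*

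*Proof.* By Lemma 1, all these entailments are guarded. Apply Theorem 1. ∎

In the last entailment, a $\{0,1\}$-valued $g$ describes the input heaps for which the upper bound $f'$ is claimed.

### 6.1 Expected Sizes

Call a guarded formula *Boolean* if it contains no atoms of $\mathcal P$ and no convex combinations. Such a formula has values in $\{0,1\}$. *Linear size formulae* take values in $[0,\infty]$, with $\inf\emptyset=\infty$ and $0\cdot\infty=0$. They are built from:

- Boolean formulae and constants in $\mathbb Q_{\ge0}\cup\{\infty\}$;
- atoms $\#_a(x)$ and $\#_a(x,y)$, which count the cells tagged $a$ if the heap is such a tree or segment, and are $0$ otherwise;
- sums, nonnegative rational multiples, and the connectives of Definition 2 other than $1-f$, where every product and every $\star$ must have a Boolean operand.

Tightness is defined as before. The new atoms are tight, as are sums and multiples of tight formulae. An example is $\#_a(r)\star[\mathsf{list}(x)]+\frac12\cdot([\mathsf{list}(r)]\star\#_a(x))$, which describes the expected outcome of lossy list reversal.

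**Theorem 7.** *Entailment between linear size formulae with a tight left-hand side is decidable.*

*Proof.* Follow Appendix B, but label each tree or segment piece by its tag counts and by the state or state transformation that it induces in the automaton. By Parikh's theorem, the possible labels form an effectively semilinear set. Counts add when pieces are joined, and a product with a Boolean operand is a case distinction. Representing $\infty$ by a flag, we obtain a sentence of $(\mathbb R,+,<,\mathbb Z)$. That theory is decidable [19]. ∎

## 7 Related Work

**Entailment checking.** The closest work is [2]. It allows arbitrary Boolean atoms and unguarded quantifiers but only finitely many values, so the two logics are incomparable. Caesar [24] automates expectation-based reasoning without separating connectives. Ascari and D'Osualdo [23] decide a finitary fragment of a logic in which separation means probabilistic independence. Bozga et al. [27] study a Boolean logic with list lengths. Our guards and cuts follow ideas from guarded and strong-separation logic [5,30].

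**Expansions of the real field.** Hieronymi [9] showed that a closed discrete set with a somewhere dense definable image defines the integers. Appendix C.2 adapts his nested-interval idea to the bounded quantifiers and strict inequalities that QSL provides. Karimov et al. [26] prove related undecidability results for recurrence sequences.

Hieronymi, Walsberg and Xu [10] proved that an infinite discrete matrix *group* either defines the integers or is interdefinable with some $\lambda^{\mathbb Z}$. This is the closest precedent for our dichotomy, and our treatment of Jordan blocks is theirs. Our monoids need not be discrete, invertible or finitely generated, and our classification is effective.

**Weighted automata.** Threshold problems for probabilistic automata are undecidable in fixed dimension [25]. Such results construct hard automata, whereas Theorem 1 classifies every given one. Exponential parametrizations and spectral conditions are studied for groups and invertible automata in [11,12,29], and for unambiguous automata in [13,14].

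Our proofs borrow several techniques: unit equations on irreducible components [13], the graph of matrices of equal rank [15], the permutation property of semigroups [16], the bounding of tree dimension in Parikh's theorem [17], and rational-base numeration [28].

## 8 Discussion and Conclusion

We have classified, effectively and unconditionally, the probabilistic list and tree predicates for which guarded QSL is decidable. In the decidable case, invariants with infinitely many values can be checked automatically.

The result has three limits. First, we give no complexity bound. Second, doubly linked structures and recursions that use $\max$ are not covered. Third, the undecidability proof uses wands with recursive Boolean atoms on the left, so weaker logics may be decidable for more systems. Even without wands, however, the entailment $P_i(x)\models q$ on plain lists expresses a threshold problem for Markov chains. That problem is at least as hard as the Positivity problem for linear recurrence sequences [21].

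## A Appendix to Section 4.2

Fix a single-rate algebra of dimension $n$, with parameters $\lambda$ and $N$. Put
$$\Gamma=\{z\in\mathbb C\mid z^N\in\lambda^{\mathbb Z}\},\qquad\Gamma_0=\Gamma\cup\{0\}.$$
All eigenvalues of elements of $S$ lie in $\Gamma_0$. Each annulus $\varepsilon\le|z|\le1/\varepsilon$ contains finitely many points of $\Gamma$.

Topological terms in this appendix refer to the Zariski topology over $\mathbb C$. Every subset of $\mathbb C^m$ is a finite union of irreducible subsets, and products of irreducible sets are irreducible.

### A.1 Products of Constant Rank

**Lemma 3.** *Let $Y,Y'$ be irreducible sets and $F$ a polynomial with $F(Y\times Y')\subseteq\Gamma_0$. Then $F(x,y)F(x',y')=F(x,y')F(x',y)$ for all $x,x'\in Y$ and $y,y'\in Y'$.*

*Proof.* Assume that $F$ is not identically zero on $Y\times Y'$. The functions $F(\cdot,y)$ on $Y$ span a finite-dimensional space. Choose a basis $\varphi_1,\dots,\varphi_m$ among them.

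Suppose some $\varphi_0=F(\cdot,y)$ equals $\sum c_l\varphi_l$ with at least two nonzero coefficients. The functions occurring in this relation are pairwise linearly independent. At each $x\in Y$, either one of them vanishes, or the two largest terms differ in modulus by a factor of at most $m$. In the second case, the quotient of two of the functions at $x$ lies in a finite subset of $\Gamma$ that does not depend on $x$. So $Y$ is a finite union of proper closed subsets, a contradiction.

Hence $Y'$ is covered by the closed sets $\{y\mid F(\cdot,y)\in\mathbb C\varphi_l\}$. By irreducibility it equals one of them. ∎

Fix $r\ge1$. Form a graph on the elements of $S$ of rank $r$, with an edge $x\to y$ if $xy$ has rank $r$. Factor each vertex as $x=U_xV_x$, with $U_x$ of size $n\times r$ and $V_x$ of size $r\times n$. Then $x\to y$ if and only if $V_xU_y$ is invertible. Consequently, a product of vertices has rank $r$ if and only if its factors form a path. A *component* is a strongly connected component that contains an edge.

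**Lemma 4.** *Let $b=\binom nr$. There are at most $b$ components, and every path has at most $2b$ edges that are not inside a component.*

*Proof.* Suppose $x_l\to y_l$ for $l=1,\dots,m$, and there is no edge $x_l\to y_{l'}$ with $l>l'$. The matrix $(\det V_{x_l}U_{y_{l'}})_{l,l'}$ is then triangular with nonzero diagonal. By the Cauchy–Binet formula its rank is at most $b$, so $m\le b$.

For the first claim, order any finite set of components topologically and take one edge from each. For the second, number the edges of the path that are outside components and take the odd-numbered ones. An edge $x_l\to y_{l'}$ with $l>l'$ would put an even-numbered one on a cycle, which is impossible. ∎

**Lemma 5.** *For each component there are*

- *a group $G\subseteq\mathrm{GL}_r(\overline{\mathbb Q})$ with a normal subgroup $D$ of finite index that consists of diagonal matrices over $\Gamma$, and*
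- *finitely many labels $e$, each with linear spaces $A_e,B_e$ of $n\times n$ matrices and with matrices $U_e,V_e$ over $\overline{\mathbb Q}$ of sizes $n\times r$ and $r\times n$,*

*such that:*

1. *Every edge $x\to y$ inside the component has $(x,y)\in A_e\times B_e$ for some $e$.*
2. *$xy=xU_eV_ey$ for all $(x,y)\in A_e\times B_e$.*
3. *For all $s\in S$ and labels $e,e'$, the matrix $V_esU_{e'}$ is singular or lies in $G$.*

*Proof.* Fix a vertex $z=U_0V_0$ of the component, with rational factors. Let $T$ be the set of invertible matrices of the form $V_0sU_0$ with $s\in S$. It is a semigroup, and it is nonempty because $z$ lies on a cycle.

*The group.* The matrix $V_0sU_0$ represents $zs$ on the image of $z$. By (R1) and (R2), the $N$-th powers of elements of $T$ are diagonalizable and commute. After an algebraic change of basis, applied to $U_0$ and $V_0$, they are all diagonal.

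The closure $H$ of $T$ in $\mathrm{GL}_r(\mathbb C)$ is a group whose $N$-th powers are diagonal. The $N$-th powers are dense in the identity component $H^\circ$, since the power map has invertible differential at the identity. So $H^\circ$ is diagonal.

Let $D$ consist of the elements of $H^\circ$ with diagonal entries in $\Gamma$. It is normal in $H$ and contains $T\cap H^\circ$. Suppose $t,t'\in T$ lie in one coset of $H^\circ$. By density there is $t''\in T$ in the inverse coset. Then $tt''$ and $t't''$ lie in $D$, so $tD=t'D$. The image of $T$ in $H/D$ is therefore a finite semigroup, hence a group. Thus $G=TD$ is a group, $D$ has finite index in it, and $G\cap H^\circ=D$.

*The labels.* Let $\mathcal V=V_0S$ and $\mathcal U=SU_0$. The polynomial $\det(VU)$ maps $\mathcal V\times\mathcal U$ into $\Gamma_0$. Cover both sets by finitely many irreducible subsets. By Lemma 3, on each product of two such subsets the determinant is a function of $V$ times a function of $U$. Split the subsets according to the zeros of these functions, and decompose again. We obtain finite covers by irreducible sets $\mathcal V_i$ and $\mathcal U_j$ such that the determinant vanishes everywhere or nowhere on each $\mathcal V_i\times\mathcal U_j$.

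The labels are the pairs $e=(i,j)$ where it vanishes nowhere. Fix $V_i\in\mathcal V_i$ and $U_j\in\mathcal U_j$, and put $g=V_iU_j$. By irreducibility, all products $VU$ with $(V,U)\in\mathcal V_i\times\mathcal U_j$ lie in one coset of $H^\circ$. Hence $g^{-1}VU\in D$. Lemma 3, applied to each diagonal entry, gives $g^{-1}VU=(g^{-1}VU_j)(g^{-1}V_iU)$. That is,
$$VU=V\,U_jg^{-1}V_i\,U.$$
Put $U_e=U_jg^{-1}$ and $V_e=V_i$. Let $A_e$ be spanned by all left multiples of elements of $\mathcal V_i$, and $B_e$ by all right multiples of elements of $\mathcal U_j$. Claim 2 follows by bilinearity. Claim 3 holds because $V_isU_{j'}$ is singular or in $T$.

For claim 1, a path from $z$ to $x$ gives an element $V=V_0\cdots x$ of $\mathcal V$ of rank $r$. It has the same row space as $x$, so $x$ is a left multiple of $V$. Likewise, a path from $y$ to $z$ shows that $y$ is a right multiple of some $U\in\mathcal U$. Since $xy$ has rank $r$, the matrix $VU$ is invertible. So $(V,U)\in\mathcal V_i\times\mathcal U_j$ for some label $(i,j)$. ∎

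**Lemma 6.** *There is an $m$ such that every product $s_1\cdots s_m$ of elements of $S$ is unchanged by exchanging some two adjacent nonempty blocks of factors.*

*Proof.* Colour each interval of factors by the rank of its product. For large $m$, Ramsey's theorem gives a long sequence of consecutive blocks all of whose consecutive products have the same rank $r$. If $r=0$, exchange any two adjacent blocks. Otherwise the blocks form a path, which by Lemma 4 has a long stretch inside one component.

Many edges of this stretch have the same label $e$. Let $w_1,w_2,\dots$ be the products between successive such edges. By Lemma 5 we may insert $U_eV_e$ at each of these edges. Since the rank is $r$, every $g_l=V_ew_lU_e$ is invertible and so lies in $G$. By the pigeonhole principle there are $i<j<l$ such that $g_{i+1}\cdots g_j$ and $g_{j+1}\cdots g_l$ both lie in $D$. These two products commute.

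Exchange $w_{i+1}\cdots w_j$ with $w_{j+1}\cdots w_l$. At each of the chosen positions, a factor from $A_e$ is still followed by a factor from $B_e$. So $U_eV_e$ can again be inserted there, and the product is unchanged. ∎

### A.2 Proof of Theorem 2

Call a set *geometric* if it is a finite union of sets $\{p(\lambda^{n_1},\dots,\lambda^{n_m})\mid\bar n\in A\}$, where $A\subseteq\mathbb Z^m$ is Presburger-definable and $p$ is a tuple of polynomials over $\overline{\mathbb Q}$. Geometric sets are definable without parameters in $\mathcal R_\lambda$, because the ordered group $\lambda^{\mathbb Z}$ interprets Presburger arithmetic. They are closed under finite unions, Cartesian products and polynomial images over $\overline{\mathbb Q}$.

They are also closed under intersection with algebraic sets and their complements. Indeed, an equation $\sum_jc_j\lambda^{m_j}=0$ with nonzero coefficients is a Presburger condition on $\bar m$. In any solution, the exponents of the two largest terms differ by a bounded amount. In each of the finitely many resulting cases, merge these two terms and apply induction.

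For $G$ as in Lemma 5, *a subset of $G$ is geometric if and only if it is rational*, that is, accepted by a finite automaton with labels in $G$.

- If $R\subseteq G$ is geometric, then for each coset representative $g$, the exponents of the elements of $g^{-1}R\cap D$ form a Presburger set by the previous paragraph. So $g^{-1}R\cap D$ is semilinear in $D$, and $R$ is rational.
- If $R$ is rational, tracking cosets in the automaton shows that $g^{-1}R\cap D$ is rational in $D$. Rational subsets of abelian groups are semilinear [18]. Semilinear subsets of $D$ are geometric, since $N$-th powers in $D$ have diagonal entries in $\lambda^{\mathbb Z}$.

**Lemma 7.** *If $B\subseteq S$ is geometric, then so is $B^*$.*

*Proof.* We show by downward induction on $r$ that the elements of $B^*$ of rank at least $r$ form a geometric set. Rank $0$ contributes at most one element, so let $r\ge1$. Let $Y$ consist of the identity and the elements of $B^*$ of rank greater than $r$. Let $C$ be the set of elements of $YB$ of rank $r$. Both sets are geometric.

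Repeatedly cutting off the shortest nonempty prefix of rank $r$ shows that every product of rank $r$ lies in $C^*Y$. The factors from $C$ form a path. By Lemma 4, it suffices to find, for each component, a geometric subset of $C^*$ that contains all products along paths through $C$ with at least one edge inside that component and none outside it.

For labels $e,e'$, let $C_{e,e'}$ be the set of invertible matrices $V_exU_{e'}$ with $x\in C\cap B_e\cap A_{e'}$. It is a geometric, hence rational, subset of $G$. Let $R_{e,e'}$ be the union of the sets $C_{e_0,e_1}\cdots C_{e_{l-1},e_l}$ over all sequences of labels from $e_0=e$ to $e_l=e'$, with $l\ge0$. This set is rational, hence geometric. By Lemma 5, the set
$$\bigcup_{e,e'}(C\cap A_e)\,U_e\,R_{e,e'}\,V_{e'}\,(C\cap B_{e'})$$
has the required properties. ∎

*Proof of Theorem 2.* At each tagged node, call the first child of maximal size *heavy* and the edges to the other children *light*. Put $X_0=\{\operatorname{val}(\mathsf{nil})\}$ and $X_{j+1}=B(X_j)^*\operatorname{val}(\mathsf{nil})$. By Lemma 7, each $X_j$ is a geometric subset of $X$. Decomposing along heavy paths shows that $\operatorname{val}(t)\in X_j$ whenever every branch of $t$ has fewer than $j$ light edges.

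We claim that $X=X_m$, with $m$ from Lemma 6. For each tree, list the sizes of the heavy children of its tagged nodes in preorder. Among the trees of a given value and size, choose $t$ with the lexicographically greatest list.

Suppose a branch of $t$ has $m$ light edges, with upper ends $w_1,\dots,w_m$ from top to bottom. Write $t=c_0c_1\cdots c_m(t')$, where $c_i$ is rooted at $w_i$ for $i\ge1$, and $t'$ is rooted at the lower end of the last of these edges. By Lemma 6, exchanging some adjacent blocks $c_i\cdots c_{j-1}$ and $c_j\cdots c_l$ preserves the value. It also preserves the size, and all list entries before the position of $w_i$.

That position is now occupied by $w_j$. One child of $w_j$ has a subtree containing both $w_i$ and the whole former heavy subtree of $w_i$. So the entry at this position has strictly increased, a contradiction.

Thus $X=X_m$ is geometric. By Lemma 7, so is $S=B(X)^*$. ∎

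## B Appendix to Section 4.3

Fix a finite set of variables containing the free ones, and call their values *named*. A *cut* of a state is a finite set $Z$ of locations that contains the named ones, together with a partition of the heap into nonempty *pieces*. Each piece is declared to be one of the following:

- a *cell* at a location in $Z$, with all its pointers in $Z\cup\{\mathsf{nil}\}$;
- a *tree* at a location in $Z$;
- a *segment* between two locations in $Z$.

No cell of a piece other than its root may lie in $Z$. Each such non-root cell therefore has exactly one incoming pointer in the whole heap.

The cut has *depth $K$* if every allocated location reachable from a named one in fewer than $K$ steps is a cell piece. All locations reachable in at most $K$ steps then lie in $Z$. The *depth of a formula* is one plus the nesting depth of its $\sup$-quantifiers.

**Lemma 8.** *Let $h$ be a disjoint union of $m$ cells, trees and segments, and let $Y$ be a finite set of locations containing the named ones. Then $h$ has a cut $Z\supseteq Y$ in which every allocated location of $Y$ is a cell piece. The size of $Z$ is computably bounded in $m$ and $|Y|$. Every element of $Z\setminus Y$ is allocated or pointed to in $h$.*

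*Proof.* Mark $Y$, the roots and holes of the nonempty parts, and the pointer targets of the parts that are cells. Within each tree or segment, close the marked nodes under least common ancestors. Make every marked allocated location a cell piece. Let $Z$ consist of the marked locations and their non-nil children. An unmarked child is the root either of a tree without marked nodes, or of a segment ending at the unique topmost marked node below it. These are the remaining pieces. ∎

**Lemma 9.** *Let $g$ be tight, of depth at most $K$, and positive in $(s,h')$. Then $h'$ is a disjoint union of at most $|g|$ cells, trees and segments. If $h'\subseteq h$ and $(s,h)$ has a cut of depth $K$, then $h'$ is a union of pieces of that cut.*

*Proof.* Induction on $g$ gives the first claim and two further facts. Every cell of $h'$ is reachable within $h'$ from a named location. Every pointer that leaves $h'$ leads to $\mathsf{nil}$, or to a location reachable from a named one in at most $K$ steps.

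Suppose $h'$ meets a piece. By the first fact, it contains the root of the piece. If it missed another cell of the piece, some pointer would leave $h'$ towards a location outside $Z$. This contradicts the second fact. ∎

The *skeleton* of a cut records, up to renaming of locations, the set $Z$, the values of the variables, the kinds and endpoints of the pieces, and the contents of the cell pieces. It determines whether the cut has depth $K$.

The *data* of a cut are the values of its tree pieces and the matrices of its segment pieces. They range independently over the elements of $X$ and $S$ whose size coordinate is not $1$. Every choice of data is realized by some state, because fresh locations are always available.

**Lemma 10.** *Let $f$ be guarded and of depth at most $K$, and let $\sigma$ be a skeleton of depth $K$. One can compute a first-order definition, over the real field with $X$ and $S$, of a function $F_{f,\sigma}$ with the following property. In every state with a cut of skeleton $\sigma$, the value of $f$ is $F_{f,\sigma}$ applied to the data of that cut.*

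*Proof.* By induction on $f$. Infima of bounded definable sets are definable, and the pointwise connectives are immediate.

*The case of an atom.* The skeleton determines $[\mathsf{emp}]$, and it determines points-to atoms because $K\ge1$. The heap is a tree at $s(x)$ exactly when unfolding the skeleton from $s(x)$ meets every piece once and meets no unallocated location. For a segment, it must in addition meet the unallocated location $s(y)$ exactly once. In either case, the shape is composed from the pieces in a way fixed by $\sigma$. Its value is therefore a polynomial in the data. At a hole we insert $\operatorname{val}(t)$ for $P_i^t$, and the unit vector of the state of $\square$ for $L$.

*The case $g\star f'$.* By Lemma 9, only splittings into two sets of pieces can contribute a positive value. Both parts inherit cuts of depth $K$, with the same set $Z$. Take the maximum of the finitely many products.

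*The case $\sup\bar y\colon[x\mapsto(a,\bar y)]\star f'$.* The value is $0$ unless $s(x)$ is a cell piece tagged $a$. If it is, the skeleton determines $\bar y$. Remove that piece and name $\bar y$. The result has depth $K-1$, which suffices for $f'$.

*The case $\inf y\colon[y\mapsto(a,\bar z)]\mathbin{-\!\!\star}f'$.* Choosing $\mathsf{nil}$ or an allocated location gives $1$. Any other choice is an unallocated element of $Z$, or a location that is neither named, allocated nor pointed to. Locations of the second kind all give the same skeleton. Adding the cell preserves depth $K$, because its pointers have named values. Take the minimum over the finitely many resulting skeletons.

*The case $\psi\mathbin{-\!\!\star}f'$.* Let $h'$ be a model of $\psi$ disjoint from the current heap $h$. Pointers from $h'$ into $h$ lead only to named locations, so no cell of $h$ gets closer to the named ones. Pointers from $h$ into $h'$ lead only to $Z$.

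Apply Lemma 8 to $h'$, taking for $Y$ all locations reachable from $Z$ within $h'$ in at most $K$ steps. Together with the old pieces, this gives a cut of $h\star h'$ of depth $K$ and of computably bounded size. Hence there is a computable finite list of skeletons of depth $K$ that extend $\sigma$ by new pieces and cover all choices of $h'$.

Conversely, every skeleton in the list, with any data for its new pieces, is realized by a disjoint extension of $h$. Whether the new pieces satisfy $\psi$ is definable by the case of atoms. So $F_{f,\sigma}$ is the infimum of $F_{f',\sigma'}$ over all listed $\sigma'$ and all data of new pieces that satisfy $\psi$. ∎

*Proof of Theorem 3.* Let $K$ bound the depths of $g$ and $f$. A counterexample to $g\models f$ has $g>0$. By Lemmas 9 and 8, it has a cut of depth $K$ and computably bounded size. The required sentence states that $F_{g,\sigma}\le F_{f,\sigma}$ for all data, for each of the finitely many such skeletons $\sigma$. ∎

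## C Appendix to Section 5

### C.1 Proof of Theorem 4

The elements of $S$ are restrictions of substochastic matrices, so their eigenvalues have modulus at most $1$. Eigenvalues of modulus $1$ are roots of unity by the Perron–Frobenius theorem. They have no nontrivial Jordan blocks, because the powers are bounded.

Functions that are semialgebraic with algebraic coefficients are semialgebraic over $\mathbb Q$. We set $\nu=0$ wherever an expression below is undefined.

**Three spectral defects.** In each of the following cases, take $F_i=\{c\}$ and $W_i=\operatorname{im}M_c^d$ for the context $c$ concerned. The eigenvalues named have modulus in $(0,1)$, so the determinant condition holds.

(a) *A nonzero eigenvalue $\alpha$ of $M_c$ has a nontrivial Jordan block.* In a Jordan basis, $M_c^j$ has entries $\alpha^j$ and $j\alpha^{j-1}$. So $j$ is a rational function of $M_c^j$. Take $\nu(c^j,c^{j'})=j/j'$.

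(b) *An eigenvalue $\alpha\ne0$ of $M_c$ is such that $\alpha/|\alpha|$ is not a root of unity.* Take $\nu(c^j)=|\operatorname{Re}\alpha^j|/|\alpha^j|$.

(c) *Eigenvalues $\alpha$ of $M_c$ and $\beta$ of $M_{c'}$ have multiplicatively independent moduli in $(0,1)$.* Take $\nu(c^j,c'^{j'})=|\alpha^j|/|\beta^{j'}|$.

In (b) and (c), density follows from the density of irrational rotations.

**Without these defects, (R1) holds.** Let $\alpha$ be an eigenvalue with $0<|\alpha|<1$. Its Galois conjugates are eigenvalues too. They are not roots of unity, so they also have modulus in $(0,1)$. As (b) does not occur, there is a power $\beta$ of $\alpha$ all of whose conjugates are positive reals.

As (c) does not occur, each automorphism $\sigma$ of the Galois closure satisfies $\sigma(\beta)^v=\beta^u$ for some positive integers $u,v$. Iterating up to the order of $\sigma$ gives $u=v$. Hence $\beta$ is rational. All conjugates of $\alpha$ thus have the same modulus, and taking the norm shows that $|\alpha|^{d!}$ is rational.

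So there is a rational $\lambda\in(0,1)$, not a perfect power, such that $|\alpha|^{d!}\in\lambda^{\mathbb Z}$ for every nonzero eigenvalue $\alpha$. If all of them have modulus $1$, take $\lambda=1/2$. The number $\alpha^{d!}/|\alpha|^{d!}$ is a root of unity of degree at most $d$, so its order is bounded in terms of $d$. As (a) does not occur, a suitable multiple $N$ of $d!$ gives (R1).

**The remaining defect.** Suppose (R1) holds and (R2) fails for $M,M',W$. Let $a$ and $b$ be the restrictions of $M^N$ and $M'^N$ to $W$. They are diagonalizable, have positive rational eigenvalues, and do not commute. Let $T$ be the monoid they generate and $H$ its Zariski closure in $\mathrm{GL}(W\otimes\mathbb C)$. Since the eigenvalues are positive, the powers of $a$ and the powers of $b$ have connected closures. So $H$ is a connected group.

*All composition factors of $W\otimes\mathbb C$ have dimension one.* Otherwise, pass to a factor of dimension $n\ge2$, and to the images of $T$ and $H$ there. One generator, say $a$, is not scalar. Let $\mu$ be its largest eigenvalue and $r<n$ the multiplicity of $\mu$. Let $\pi=\lim_j\mu^{-j}a^j$ be the corresponding eigenprojection.

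The set $\Gamma_0$ of Appendix A is closed in the Euclidean topology. So for $t\in T$, the eigenvalues of $\pi t$ lie in $\Gamma_0$, and hence so does $\varphi(t)=\det(\pi t|_{\operatorname{im}\pi})$. The set $T$ is irreducible, being dense in $H$. Lemma 3, applied to $\varphi(tt')$, together with $\varphi(\mathrm{Id})=1$, gives $\varphi(tt')=\varphi(t)\varphi(t')$.

Therefore $\varphi^n/\det^r$ is a character of $\mathbb C^\times H$ that is trivial on scalars. This group is connected and acts irreducibly. It is thus reductive, and is the product of the scalars and its commutator subgroup. So the character is trivial. But its value at $a$ is $\mu^{rn}/(\det a)^r>1$, a contradiction.

*A two-dimensional subquotient.* The composition factors have rational eigenvalues, so we may work over $\overline{\mathbb Q}$. The module is not semisimple, since $a$ and $b$ do not commute. Take a subquotient of least dimension that is not semisimple. It has a unique maximal submodule, since otherwise it would be a sum of two semisimple modules. Dually, it has a unique minimal submodule. Its maximal submodule is semisimple and hence simple, so the subquotient has dimension two.

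On this subquotient $a$ and $b$ do not commute, because commuting diagonalizable maps would split it. Thus $u=ab$ and $v=ba$ act by distinct triangular matrices with the same diagonal $(\chi,\psi)$. Both are diagonalizable by (R1), so $\chi\ne\psi$. In a suitable basis,
$$u=\begin{pmatrix}\chi&0\\0&\psi\end{pmatrix},\qquad v=\begin{pmatrix}\chi&1\\0&\psi\end{pmatrix}.$$

*The code.* Let $F$ consist of the two contexts that induce $u$ and $v$. One of $\chi,\psi$ is less than $1$, so $F$ and $W$ meet the determinant condition.

A word of length $j$ in $u,v$ has diagonal $(\chi^j,\psi^j)$ and corner entry $\sum_{i=1}^j\delta_i\chi^{i-1}\psi^{j-i}$, where $\delta_i\in\{0,1\}$ marks the occurrences of $v$. Let $\rho=\max(\chi/\psi,\psi/\chi)=p/q$, with integers $p>q\ge1$. Divide the corner entry by $\min(\chi,\psi)^{j-1}$. This is a fixed rational function of the matrix, and it yields every finite sum of distinct powers $\rho^0,\rho^1,\dots$.

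Every natural number has an expansion in base $\rho$ with digits $0,\dots,p-1$. This follows by induction from $l=(l\bmod p)+\rho\cdot q\lfloor l/p\rfloor$, since $q\lfloor l/p\rfloor<l$ for $l\ge1$. So every natural number is a sum of $p-1$ values of our function. Let $\nu$ be the quotient of two such sums. Its values include all positive rationals, so we have a dense code with $m=2(p-1)$.

**Enumerability.** Each of (a)–(c) refutes (R1). Each can be checked for given contexts, since multiplicative dependence of algebraic numbers is decidable [22]. The last defect is witnessed by $M,M',W,N$ such that the two restrictions are diagonalizable, have positive eigenvalues and do not commute. Their powers have the same eigenspaces, so no powers of them commute, and (R2) fails for every exponent. It therefore suffices to enumerate witnesses of these four kinds. ∎

### C.2 Proof of Theorem 5

For a codeword $u=(c_1,\dots,c_m)$, let $|u|=\sum_i|c_i|$ and
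$$\eta(u)=\prod_i\det(M_{c_i}|_{W_i})^2.$$
This is a rational polynomial in the matrix entries. There is a $\theta<1$ with $0<\eta(u)\le\theta^{|u|}$ for all codewords $u$.

A quantifier over codewords $u$ is *bounded* if it is restricted to $\eta(u)\ge\eta(w)$ for another codeword $w$. It then has a finite range. A *$\Sigma$-sentence* is built from $\mathbb Q$-semialgebraic conditions on the matrices of codewords, using $\wedge$, $\vee$, existential quantifiers and bounded universal quantifiers. Formulae in which all quantifiers are bounded are closed under negation.

**Lemma 11.** *From a $\Sigma$-sentence one can compute a guarded entailment that fails exactly when the sentence is true.*

*Proof.* Give each codeword variable $u$ its own program variables $x_{u,i},y_{u,i}$ for $i\le m$. All these variables will hold distinct locations. A state *represents* an assignment of codewords if two conditions hold. First, its heap is the disjoint union of segments from $x_{u,i}$ to $y_{u,i}$ whose shapes are the components of the assigned codewords. Second, no program variable other than these $x_{u,i}$ is allocated.

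We translate each subformula $\phi$ into a guarded formula $f_\phi$. On representing states, its value will depend only on the codewords, and will exceed $1/2$ exactly when $\phi$ holds.

*Strict inequalities.* On a representing state, $P_j^t(x_{u,i},y_{u,i})\star1$ evaluates to $\operatorname{val}(c_i(t))_j$. Let $t$ range over finitely many trees whose values span $\mathbb V$. The entries of $M_{c_i}$ are then rational linear forms in these coordinates.

Let $p$ be a nonzero rational polynomial in the coordinates, and let $C$ be the sum of the absolute values of its coefficients. For each monomial $\mu$, both $\frac12+\frac12\mu$ and $\frac12(1-\mu)$ are guarded formulae. A convex combination of these equals $\frac12+\frac p{2C}$, and we take it as $f_{p>0}$.

*Other conditions.* By Tarski's quantifier elimination, it remains to express $p\ge0$ for nonconstant $p$. Let $\bar u$ be the codewords occurring in $p$. There is a computable integer $A$ such that the value of $p$ has denominator dividing $A^{\sum|u|}$. Choose $l$ with $\theta^l<1/A$. Then $p\ge0$ is equivalent to $p+\prod_u\eta(u)^l>0$. Conjunction and disjunction become $\min$ and $\max$.

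*Quantifiers.* The formula $\mathsf{at}(z,1)$ from Section 3 states that $z$ is allocated. Let $\mathsf{bad}$ be its maximum over all program variables $z$ other than the $x$-variables of $u$ and of the codewords already assigned. Define
$$\mathsf{Inf}_uf=[F_1^+(x_{u,1},y_{u,1})]\mathbin{-\!\!\star}\cdots\mathbin{-\!\!\star}[F_m^+(x_{u,m},y_{u,m})]\mathbin{-\!\!\star}\max(\mathsf{bad},f),$$
with wands associating to the right. Extensions with $\mathsf{bad}=0$ are representing states, and every codeword occurs among them. All other choices contribute $1$. So this formula is the infimum of $f$ over all codewords $u$.

Translate $\exists u\colon\phi$ as $1-\mathsf{Inf}_u(1-f_\phi)$. Translate the universal quantifier bounded by $w$ as
$$\mathsf{Inf}_u\max\bigl(f_{\eta(w)-\eta(u)>0},\,f_\phi\bigr).$$
All but finitely many $u$ have $\eta(u)\le\eta(w)/2$. For those $u$, the first operand exceeds $1/2$ by a fixed positive amount. Hence the infimum exceeds $1/2$ exactly when every term does, as required.

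Finally, let $\mathsf{distinct}$ state that the program variables hold distinct locations. The sentence $\phi$ is true exactly when $[\mathsf{emp}]\cdot\mathsf{distinct}\cdot f_\phi\models\frac12$ fails. ∎

It remains to show that truth of $\Sigma$-sentences is undecidable. List the values of $\eta$ as $\eta_1>\eta_2>\cdots$, and put
$$Q_n=\{0,1\}\cup\bigl(\{\nu(u)\mid\eta(u)\ge\eta_n\}\cap(0,1)\bigr).$$
These finite sets increase, and their union $Q$ is dense in $[0,1]$. For $z\in(0,1)$, let $l_n(z)$ and $r_n(z)$ be the nearest points of $Q_n$ strictly below and strictly above $z$. Define
$$\rho_n(z)=\frac{z-l_n(z)}{r_n(z)-z},\qquad\Theta(z,z',n')=\{\rho_n(z)\mid1<n\le n',\ l_n(z')\ne l_{n-1}(z')\}.$$
Thus $z'$ selects levels, and $z$ stores a number at each selected level.

**Lemma 12.** *For all nonempty open intervals $J_1,\dots,J_p\subseteq(0,\infty)$ there are $z,z'\in Q\cap(0,1)$ and $n'$ such that $\Theta(z,z',n')=\{\zeta_1,\dots,\zeta_p\}$ with $\zeta_i\in J_i$.*

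*Proof.* Start with $n_0=1$, $q_0=0$ and $I_0=(0,1)$. At stage $i$, choose $n_i>n_{i-1}$ so that $Q_{n_i}$ has two points in $I_{i-1}$, and so that the successor of $q_{i-1}$ in $Q_{n_i}$ does not belong to $Q_{n_i-1}$. Density makes this possible. Let $q_i$ be that successor.

Between two adjacent points of $Q_{n_i}$ in $I_{i-1}$, the function $\rho_{n_i}$ is an increasing bijection onto $(0,\infty)$. Let $I_i$ be the preimage of $J_i$ there.

Choose $z\in Q\cap I_p$, and choose $z'\in Q$ strictly between $q_p$ and its successor in $Q_{n_p}$. Put $n'=n_p$. By construction, $z'$ lies strictly between $q_i$ and its successor in $Q_{n_{i+1}-1}$ for every $i<p$. So $l_n(z')=q_i$ for $n_i\le n<n_{i+1}$, and $l_{n_p}(z')=q_p$. The selected levels are therefore exactly $n_1,\dots,n_p$, and $\rho_{n_i}(z)\in J_i$. ∎

For $0<\delta<1/2$, call a finite set $\Theta\subset(0,\infty)$ *$\delta$-good* if every $\zeta\in\Theta$ satisfies $|\zeta-1|<\delta$, or $|\zeta-\zeta'-1|<\delta$ for some $\zeta'\in\Theta$. By induction along the order of $\Theta$, each $\zeta\in\Theta$ satisfies $|\zeta-j|<j\delta$ for some positive integer $j$. This implies $j<2\zeta$ and $|\zeta-j|<2\delta\zeta$.

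Let $E$ be an integer polynomial in $l$ variables. Using the mean value theorem, compute $C\ge1$ with the following property: if $\zeta_i>0$, $|\zeta_i-j_i|<2\delta\zeta_i$ and $\delta(2+\sum\zeta_i)^C<1$, then $|E(\bar\zeta)-E(\bar j)|<1/2$. Consider the statement:

> There are $z,z',\delta\in Q\cap(0,1)$, a level $n'$, and $\zeta_1,\dots,\zeta_l\in\Theta(z,z',n')$ such that this set is $\delta$-good, $\delta(2+\sum\zeta_i)^C<1$, and $|E(\bar\zeta)|<1/2$.

This is a $\Sigma$-sentence. Levels and elements of $Q\cap(0,1)$ are represented by codewords. An element of $\Theta$ is represented by its level and the two neighbours of $z$ at that level. Apart from the outer existential quantifiers, every quantifier is bounded by the codeword for $n'$.

If the sentence is true, the associated positive integers satisfy $|E(\bar j)|<1$, so they form a zero of $E$. Conversely, let $\bar j$ be a zero in positive integers. Choose $\delta\in Q$ positive and sufficiently small, and apply Lemma 12 to sufficiently small intervals around $1,\dots,\max_ij_i$. This makes the sentence true.

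Solvability of $E=0$ in positive integers is undecidable [20]. By Lemma 11, so is guarded entailment over $\mathcal P$. ∎
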